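\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\genus}{genus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of compactness for CMC hypersurfaces\\ with bounded Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bourni, Sharp and Tinaglia proved that, in a closed manifold of dimension between three and seven, closed connected embedded hypersurfaces with constant mean curvature $H>0$, bounded area and bounded index subconverge with multiplicity one. We give a short proof. Their construction of stable barriers is replaced by a signed count of sheets, which defines a locally constant function on each hypersurface. We also recover their area and genus bound for separating surfaces without any bubbling analysis.

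\vspace{.1cm}\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 53C42, 49Q05.

\vspace{.1cm}\noindent{\it Key words and phrases:} Constant mean curvature, Morse index, compactness, multiplicity one, intersection number.
\end{abstract}

\section{Introduction}

In what follows $N$ is a closed Riemannian manifold of dimension $3\le n\le 7$ and $H>0$ is fixed. By an \emph{$H$-hypersurface} we mean a closed, connected, embedded hypersurface of $N$ with constant mean curvature (CMC) $H$. It need not separate $N$, and $N$ need not be orientable.

Our purpose is to give a simpler proof of the following theorem of Bourni, Sharp and Tinaglia \cite[Theorem 1.1]{BST}.

\begin{theorem}\label{thm:main}
Let $\{M_k\}_{k\in\N}$ be $H$-hypersurfaces in $N$ with
\[
\sup_k\h^{n-1}(M_k)<\infty\quad\text{and}\quad\sup_k\Ind_0(M_k)<\infty .
\]
Then a subsequence converges smoothly and with multiplicity one, away from a finite set $\Delta$, to an effectively embedded hypersurface $M_\infty$ of constant mean curvature $H$. The set $\Delta$ lies in the non-embedded part of $M_\infty$.
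\end{theorem}

The index $\Ind_0$ is taken among volume-preserving variations. An effectively embedded hypersurface is locally either one disc or two tangent discs with opposite mean curvature vectors; see Definition \ref{def:ee}.

The main point is the multiplicity. The proof in \cite[Section 4]{BST} rests on showing that two necks of $M_k$ cannot be nested. For this a stable CMC hypersurface is constructed between them, by minimising a perturbed functional with the help of three barriers. The construction needs the regularity theory for minimisers and the curvature estimates of Bellettini, Chodosh and Wickramasekera \cite{BCW}.

We observe that nested necks do not have to be excluded. Near a point of the limit, and outside a small core where necks may form, $M_k$ is a stack of graphs. By the maximum principle the mean curvature vector points down on the lowest $a$ graphs and up on the remaining $b$. Label them, from bottom to top,
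\[
\underbrace{a,\ \dots,\ 2,\ 1}_{\text{down}},\qquad\underbrace{1,\ 2,\ \dots,\ b}_{\text{up}} .
\]
Each label is the intersection number of $M_k$ with a path from the middle gap to just beyond the graph. Since a ball is simply connected, \emph{graphs which are joined through the core have the same label}, whatever the core looks like. The labels therefore define a locally constant function on the connected manifold $M_k$, and so $a,b\le1$.

\begin{remark}
What is new here is this use of the labels. Ordering the sheets, comparing their orientations and contradicting connectedness are already features of \cite{BST}. Our count is the smooth case of the classical description of a codimension one cycle as the boundary of an integer-valued function \cite[\S27]{Simon}. For stable boundaries, multiplicity one is due to Zhou and Zhu \cite[Theorem 2.11]{ZZ}.

The remaining step, convergence with finite multiplicity, is proved in full below but follows known lines. See Sharp \cite{Sharp} for minimal hypersurfaces, and Sun \cite{Sun}, Zhou \cite[Section 2 and Theorem B.1]{Zhou} and \cite{BST} for non-zero mean curvature. We shorten it by using the stability radius, as in Song \cite{Song} and Aiex, McCurdy and Minter \cite{AMM}.
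\end{remark}

When $n=3$, the same preliminaries lead quickly to another result of \cite{BST}, namely their Theorem 1.3, which was found independently by Saturnino \cite{Sat}.

\begin{theorem}\label{thm:genus}
Let $n=3$ and let $M$ be an $H$-hypersurface with $\Ind_0(M)\le\mathcal I$. If $M$ separates $N$, or if $\pi_1(N)$ is finite, then $\genus(M)+\area(M)\le C(N,H,\mathcal I)$.
\end{theorem}

Section \ref{sec:prelim} lists the classical results that we quote. The limit is constructed in Section \ref{sec:comp}, and the proof of Theorem \ref{thm:main} is completed in Section \ref{sec:mult}. Section \ref{sec:area} proves Theorem \ref{thm:genus} and is not needed for Theorem \ref{thm:main}. We do not revisit the description of the necks as catenoids in \cite[Section 5]{BST}.

\section{Preliminaries}\label{sec:prelim}

We write $B_r(p)$ for geodesic balls. A hypersurface $M$ of mean curvature $H$ is always given the unit normal $\nu$ in the direction of its mean curvature vector. With $A$ its second fundamental form, set
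\[
Q(f)=\int_M|\nabla f|^2-\big(|A|^2+\Ric_N(\nu,\nu)\big)f^2 .
\]
Then $\Ind_0(M)$ is the largest dimension of a space of $W^{1,2}$ functions of mean zero on which $Q$ is negative definite. A two-sided hypersurface is \emph{stable} in an open set $U$ if $Q(f)\ge0$ for every $f$ compactly supported in $U$, with no condition on the mean. Otherwise it is \emph{unstable} in $U$. Functions with disjoint supports are $Q$-orthogonal, and having mean zero is one linear condition. Hence
\begin{equation}\label{eq:index}
\text{if $\Ind_0(M)<I$, then $M$ is stable in one of any $I+1$ disjoint open sets.}
\end{equation}

\begin{definition}[\cite{BST}]\label{def:ee}
A connected set $V\subset N$ is an \emph{effectively embedded} hypersurface of mean curvature $H$ if it is a finite union of closed immersed hypersurfaces of mean curvature $H$, and near each of its points it is either one embedded disc, or two embedded discs which meet tangentially with opposite mean curvature vectors. Points of the second kind form its \emph{non-embedded part}.

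We say that $M_k\to V$ \emph{smoothly and with multiplicity one away from $\Delta$} if $M_k\to V$ in the Hausdorff distance and, near each point of $V\setminus\Delta$ and for large $k$, $M_k$ consists of exactly one graph for each of these discs, converging smoothly to it.
\end{definition}

A \emph{cylinder} centred at $p$ is a set $Z=D\times(-\rho,\rho)$, where $D=\{|z|<\rho\}$, in normal coordinates $(z,t)\in\R^{n-1}\times\R$ at $p$. Dilations about $p$ are also taken in normal coordinates. We identify a function of $z$ with its graph, and smooth convergence of graphs means uniform convergence of all derivatives. We use four classical facts.

\begin{itemize}
\item[(M)] \emph{Monotonicity} \cite[\S\S17, 19, 42]{Simon}. For an integral $(n-1)$-varifold with mean curvature bounded by $H$, the mass in $B_r(x)$ multiplied by $e^{cr}r^{1-n}$ is non-decreasing for $r<r_0$, where $c,r_0$ depend only on $N,H$. Its blow-ups at a point subconverge to stationary cones. In particular, for an $H$-hypersurface $M$ of area at most $\Lambda$,
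\begin{equation}\label{eq:area}
c_0r^{n-1}\le\h^{n-1}(M\cap B_r(x))\le C_0r^{n-1},
\end{equation}
with $c_0,C_0>0$ depending on $N,H,\Lambda$. The upper bound holds for all $x$ and $r$, and the lower bound for $x\in M$ and $r\le1$.

\item[(G)] \emph{Graphical convergence.} Let $S_k$ be properly immersed CMC hypersurfaces of an open set, for smoothly converging metrics, whose sheets may touch but do not cross. If their areas and second fundamental forms are locally uniformly bounded, then by Arzel\`a--Ascoli and Schauder estimates a subsequence converges smoothly with finite multiplicity. That is, each point of the limit is the centre of a cylinder in which $S_k$ is, for large $k$, the union of a fixed number of graphs $u^1_k\le\dots\le u^m_k$ over $D$, with $|u_k^i|<\rho/2$, and these converge smoothly to graphs through the centre.

If the mean curvatures tend to zero, the limit is minimal, and it is embedded by the strong maximum principle. If the limit is two-sided and unstable in $U$, then $S_k$ is unstable in $U$ for large $k$: lift a test function supported in one component of the limit to the sheets converging to that component.

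\item[(B)] \emph{Bernstein theorems}, for $3\le n\le7$. A stable properly embedded minimal hypersurface of $\R^n$ with area $O(R^{n-1})$ in $B_R(0)$ is totally geodesic \cite{SS}. A non-empty minimal hypercone which is smooth, properly embedded and stable in $\R^n\setminus\{0\}$ is a hyperplane \cite{Simons}. (Both are two-sided, since $\R^n$ and $\R^n\setminus\{0\}$ are simply connected. Each component of the link of the cone is an equator, and there is only one because any two equators meet.)

\item[(A)] \emph{Allard's theorem} \cite{Allard}, \cite[\S24]{Simon}. Near a point of density one, an integral varifold with bounded mean curvature is a $C^{1,\alpha}$ graph of multiplicity one. If properly embedded hypersurfaces of mean curvature $H$ converge as varifolds to a smooth embedded hypersurface with multiplicity one, then locally they converge as single graphs in $C^{1,\alpha}$, and hence smoothly.
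\end{itemize}

An \emph{$H$-graph} is a smooth graph of mean curvature $H$ over a connected domain. Its \emph{sign} is $+$ if $\nu$ points to the region above it, and $-$ otherwise. Since $H>0$, the sign is preserved under smooth convergence. The next lemma is the usual maximum principle for such graphs (cf.\ \cite[Section 2]{ZZ}).

\begin{lemma}\label{lem:max}
Let $u\le v$ be $H$-graphs over $D$ with $u(0)=v(0)$. Then either $u\equiv v$, or $u$ has sign $-$ and $v$ has sign $+$.
\end{lemma}

\begin{proof}
The mean curvature with respect to the upward normal is a quasilinear elliptic operator $\mathcal M$, and it equals $\pm H$ on an $H$-graph of sign $\pm$. As $v-u$ attains its minimum $0$ at the origin, $\mathcal M(u)\le\mathcal M(v)$ there. This settles the case of different signs. If the signs agree, $v-u$ solves a homogeneous linear elliptic equation, and it vanishes by the strong maximum principle.
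\end{proof}

The \emph{stability radius} of an $H$-hypersurface $M$ is the function
\[
s_M(x)=\sup\{r\le1: M\text{ is stable in }B_r(x)\},\qquad x\in N .
\]
It is positive, and it is $1$-Lipschitz because $B_{r-\dist(x,y)}(y)\subset B_r(x)$.

\begin{lemma}\label{lem:curv}
If $\h^{n-1}(M)\le\Lambda$, then $|A|\,s_M\le C(N,H,\Lambda)$ on $M$.
\end{lemma}

\begin{proof}
Otherwise there are such hypersurfaces $M_k$ on which the maximum of $|A|s_{M_k}$, attained at $x_k$, tends to infinity. Put $\lambda_k=|A|(x_k)$. In the ball of radius $s_{M_k}(x_k)/2$ about $x_k$, $M_k$ is stable and $|A|\le2\lambda_k$. After dilation by $\lambda_k$ these balls exhaust $\R^n$. By (G) and \eqref{eq:area}, a subsequence converges to a stable properly embedded minimal hypersurface with area growth $O(R^{n-1})$ and $|A|(0)=1$. This contradicts (B).
\end{proof}

\begin{lemma}\label{lem:delta}
Let $M_k$ be $H$-hypersurfaces with $\Ind_0(M_k)<I$. Along a subsequence, $s_{M_k}$ converges uniformly to a function $s$ whose zero set $\Delta$ has at most $I$ points. If $p\in\Delta$, then $s(x)\ge\frac12\dist(x,p)$ for all $x$ near $p$.
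\end{lemma}

\begin{proof}
The limit exists by Arzel\`a--Ascoli. If $s(x)<r<1$, then $M_k$ is unstable in $B_r(x)$ for all large $k$. By \eqref{eq:index}, at most $I$ such balls can be pairwise disjoint, so $|\Delta|\le I$. If the last assertion failed at points $x_j\to p$, infinitely many of the balls of radius $\frac12\dist(x_j,p)$ about $x_j$ would be pairwise disjoint and of this kind.
\end{proof}

\section{Compactness}\label{sec:comp}

In this section we construct the limit and describe $M_k$ near each of its points.

\begin{proposition}\label{prop:stack}
Let $\{M_k\}$ be as in Theorem \ref{thm:main}. A subsequence converges in the Hausdorff distance to an effectively embedded hypersurface $V$ of mean curvature $H$. Moreover, there is a finite set $\Delta\subset V$ such that each $p\in V$ is the centre of a cylinder $Z=D\times(-\rho,\rho)$ with the following properties.
\begin{itemize}
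\item[(i)] $V\cap Z$ is the union of $H$-graphs $u^-\le u^+$ over $D$, of signs $-$ and $+$, which pass through $p$. One of the two may be absent.
\item[(ii)] There are integers $a,b\ge0$, positive exactly when $u^-$, respectively $u^+$, is present, such that for each $\eps\in(0,\rho)$ and all large $k$, the set $M_k\cap Z\cap\{|z|>\eps\}$ consists of $a+b$ disjoint graphs over $\{\eps<|z|<\rho\}$. The lowest $a$ have sign $-$ and converge smoothly to $u^-$. The other $b$ have sign $+$ and converge smoothly to $u^+$. If $p\notin\Delta$, the same holds over all of $D$.
\item[(iii)] $M_k\cap Z\subset\{|t|<\rho/2\}$ for large $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix an integer $I>\sup_k\Ind_0(M_k)$. Pass to a subsequence such that Lemma \ref{lem:delta} holds, $M_k$ converges in the Hausdorff distance to a compact connected set $V$, and $M_k$ converges as varifolds to some $\mu$. Clearly $s>0$ outside $V$, so $\Delta\subset V$. By Lemma \ref{lem:curv} we can apply (G) in $N\setminus\Delta$. Together with Lemma \ref{lem:max}, this gives (i)--(iii) at every $p\in V\setminus\Delta$.

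To keep touching sheets apart, let $\Sigma$ be the set of all limits $(x,\nu)$ of pairs $(x_k,\nu(x_k))$ with $x_k\in M_k$ and $x\notin\Delta$. Over each cylinder just found, $\Sigma$ is the disjoint union of the graphs $u^\pm$ with their normals. So $\Sigma$ is a manifold, properly immersed in $N\setminus\Delta$ with image $V\setminus\Delta$, and its sheets do not cross. The multiplicity of convergence is locally constant on $\Sigma$. By \eqref{eq:area}, $\mu$ has no mass on $\Delta$, so it is $\Sigma$ counted with this multiplicity.

Now fix $p\in\Delta$ and write $r=\dist(\cdot,p)$.

\begin{claim}\label{cl:cone}
For every sequence $r_j\to0$, a subsequence of the dilations $\Sigma/r_j$ converges smoothly in $\R^n\setminus\{0\}$, with finite multiplicity, to a hyperplane through $0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:cone}]
The varifold $\mu$ has mean curvature bounded by $H$ and inherits the bounds \eqref{eq:area} at $p$. By (M), its dilations subconverge to a non-zero cone, with support $\mathcal C$. By Lemmas \ref{lem:curv} and \ref{lem:delta}, $|A|\le2C/r$ on $\Sigma$ near $p$. So by (G), $\mathcal C\setminus\{0\}$ is an embedded minimal hypersurface and $\Sigma/r_j$ subconverges smoothly to it.

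Suppose that $\mathcal C$ is unstable in some annulus $\{1/R<|x|<R\}$. Then $\Sigma$ is unstable in $\{r_j/R<r<Rr_j\}$ for all large $j$. Choose $I+1$ of these annuli which are pairwise disjoint. For large $k$, $M_k$ is unstable in all of them, contrary to \eqref{eq:index}. Hence $\mathcal C$ is stable, and by (B) it is a hyperplane.
\end{proof}

The claim implies that $|\nabla^\Sigma r|\to1$ as $r\to0$. Thus, for small $\delta$, the map $r:\Sigma\cap\{r<\delta\}\to(0,\delta)$ is a proper submersion, and so a trivial bundle. Its domain therefore has finitely many components, which we call \emph{ends}, and the level sets of $r$ in each end are compact and connected. Fix one sequence $r_j\to0$ along which $\Sigma/r_j$ converges to a hyperplane $P$, and choose coordinates with $P=\{t=0\}$.

\begin{claim}\label{cl:remove}
Near $p$, each end $E$ together with $p$ is an $H$-graph tangent to $P$ at $p$.
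\end{claim}

\begin{proof}[Proof of Claim \ref{cl:remove}]
For large $j$, projection along the meridians of the unit sphere makes $(E\cap\{r=r_j\})/r_j$ a connected covering of the equator in $P$. Order each fibre by height, and where two sheets touch put first the one whose normal points down. By (i) at the touching points, this order is locally constant. So the covering is trivial and has one sheet. As $P\setminus\{0\}$ is connected, $E/r_j\to P$ with multiplicity one.

The area of $E\cap B_\sigma(p)$ is at most $C_0\sigma^{n-1}$. Cutting off a vector field in $B_\sigma(p)$ therefore changes the first variation formula for $E$ by $O(\sigma^{n-2})$, which tends to zero with $\sigma$. Hence $E$ is an integral varifold with bounded mean curvature in all of $B_\delta(p)$, and by the previous paragraph its density at $p$ is one. By (A), $E\cup\{p\}$ is near $p$ a $C^{1,\alpha}$ graph tangent to $P$. It is an $H$-graph over the punctured disc, hence a weak solution of the same equation over the disc, hence smooth.
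\end{proof}

Choose a cylinder $Z$ centred at $p$ so small that $\overline Z\cap\Delta=\{p\}$, and that $V\cap\overline Z$ is the union of these graphs and lies in $\{|t|<\rho/2\}$. Then (iii) follows from Hausdorff convergence. Given $\eps$, smooth convergence away from $p$ shows that, for large $k$, vertical projection makes $M_k\cap\overline Z\cap\{|z|\ge\eps\}$ a covering of $\{\eps\le|z|\le\rho\}$. Since $M_k$ is embedded, height orders the fibres, so the covering is a union of disjoint graphs.

The number $m$ of these graphs is the sum of the multiplicities of the ends. Each graph is connected, so together with its normal it is close to a single end. After passing to a subsequence, the $i$th graph from the bottom converges smoothly to a fixed end $u^i$, for every $\eps$, and each end occurs. Thus $u^1\le\dots\le u^m$ are $H$-graphs over $D$ through $p$, and Lemma \ref{lem:max} gives (i) and (ii). We do this for each of the finitely many points of $\Delta$.

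Finally, adding one point to each end turns $\Sigma$ into a closed manifold, immersed with mean curvature $H$ and with image $V$. By (i), $V$ is effectively embedded.
\end{proof}

\section{Multiplicity analysis}\label{sec:mult}

The next argument is topological. It uses only the conclusion of Proposition \ref{prop:stack} and the connectedness of $M_k$.

Let $U\subset N$ be open, connected and simply connected. A \emph{counting function} for $M_k$ on $U$ is a locally constant function $h:U\setminus M_k\to\mathbb Z$ which increases by one whenever $M_k$ is crossed in the direction of $\nu$. To construct one, take the signed intersection number of $M_k$ with a path in $U$ from a base point. This does not depend on the path, because $U$ is simply connected. Any two counting functions on $U$ differ by a constant.

We extend $h$ to $M_k\cap U$ by giving it the value it has on the side to which $\nu$ points. Then
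\begin{equation}\label{eq:const}
h\text{ is constant on each component of }M_k\cap U .
\end{equation}

\begin{theorem}\label{thm:mult}
In Proposition \ref{prop:stack}, $a\le1$ and $b\le1$ at every point $p\in V$.
\end{theorem}

\begin{proof}
Cover $V$ by finitely many of the cylinders of Proposition \ref{prop:stack}, including the cylinder $Z_p$ centred at $p$. Choose $\tau>0$, below the injectivity radius, such that $B_{2\tau}(p)\subset Z_p$ and, for large $k$, each ball $B_{2\tau}(x)$ with $x\in M_k$ lies in one of the cylinders. Define the \emph{level} of $x\in M_k$ by
\[
\ell_k(x)=h(x)-\inf_{B_\tau(x)}h ,
\]
where $h$ is a counting function for $M_k$ on $B_\tau(x)$. The choice of $h$ does not matter.

Fix $\eps>0$ so small that, in each cylinder of the cover, every point of $u^\pm$ is within $\tau/3$ of a point of the same graph with $|z|>\eps$. Let $Z$ be one of the cylinders and let $k$ be large. We refer to the $a+b$ graphs in (ii) as \emph{sheets}. The \emph{gap} is the part of $Z\cap\{|z|>\eps\}$ which lies above all sheets of sign $-$ and below all sheets of sign $+$. It is non-empty and connected, also when $a$ or $b$ is zero. Let $h_Z$ be the counting function on $Z$ which vanishes on the gap. On every sheet $\nu$ points away from the gap, so
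\begin{equation}\label{eq:label}
h_Z=i\quad\text{on the $i$th sheet above the gap and on the $i$th sheet below it.}
\end{equation}

\begin{claim}\label{cl:level}
For large $k$, if $x\in M_k$ and $B_\tau(x)\subset Z$, then $\ell_k(x)=h_Z(x)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:level}]
It suffices to show that $h_Z\ge0$ and that $B_\tau(x)$ meets the gap.

A component of $M_k\cap Z$ containing no sheet would lie in $\{|z|\le\eps,\ |t|\le\rho/2\}$, by (iii). It would then be a compact, open, proper subset of the connected manifold $M_k$, which is impossible. So $h_Z\ge1$ on $M_k\cap Z$, by \eqref{eq:const} and \eqref{eq:label}. Every component of $Z\setminus M_k$ is adjacent to $M_k\cap Z$, and hence $h_Z\ge0$ on $Z$.

For large $k$, independently of $x$, the point $x$ is within $\tau/3$ of $V$. It is therefore within $2\tau/3$ of a point of $u^-$ or $u^+$ with $|z|>\eps$. The first sheet of the same sign borders the gap and converges uniformly to that graph. So $B_\tau(x)$ meets the gap.
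\end{proof}

By the choice of $\tau$ and the claim, near each point of $M_k$ the function $\ell_k$ agrees with some $h_Z$. By \eqref{eq:const} it is locally constant on $M_k$, and so it is constant.

For large $k$, each sheet in $Z_p$ contains a point $x\in B_\tau(p)$, and then $B_\tau(x)\subset Z_p$. By the claim and \eqref{eq:label}, $\ell_k$ takes all the values $1,\dots,\max\{a,b\}$, where $a,b$ are the integers belonging to $p$. Hence $\max\{a,b\}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M_\infty=V$. By Proposition \ref{prop:stack} and Theorem \ref{thm:mult}, $M_k\to M_\infty$ smoothly and with multiplicity one away from $\Delta$. Suppose that $M_\infty$ is a single disc near some $p\in\Delta$. By \eqref{eq:area} no area concentrates at $p$, so near $p$ the $M_k$ converge as varifolds to this disc with multiplicity one. By (A) the convergence is smooth near $p$, and we may delete $p$ from $\Delta$. The points that remain lie in the non-embedded part of $M_\infty$.
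\end{proof}

\begin{remark}
Connectedness cannot be dropped. Suppose that $N$ contains a band $(0,1)\times T^{n-1}$ with metric $dt^2+e^{2ct}g_{\rm flat}$, $c>0$. The slices $\{t\}\times T^{n-1}$ are stable and have the same positive mean curvature, and two of them can merge with multiplicity two.
\end{remark}

\section{Area and genus estimates}\label{sec:area}

Let $n=3$. As in \cite{BST}, we bound the area by the maximum principle away from $\Delta$ and by monotonicity near $\Delta$. For the genus we use, in place of bubbling, the test function method of Grigor'yan, Netrusov and Yau \cite{GNY}. We quote two further results.

\begin{itemize}
\item[(C)] A two-sided stable CMC surface $S$ in $N$ satisfies $|A|\le C(N)/\min\{1,\dist_S(\cdot,\partial S)\}$ \cite{RST}. Thus Lemma \ref{lem:curv} holds without an area bound.
\item[(D)] For every finite non-atomic Borel measure $\omega$ on $N$ and every $m\ge1$ there are annuli $F_i=\{r_i\le\dist(\cdot,x_i)<R_i\}$, $1\le i\le m$, with $r_i\ge0$ and $\omega(F_i)\ge c(N)\,\omega(N)/m$, such that the annuli $2F_i=\{r_i/2\le\dist(\cdot,x_i)<2R_i\}$ are pairwise disjoint \cite[Corollary 3.2]{GNY}.
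\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Put $I=\mathcal I+1$. Suppose that surfaces $M_k$ satisfy the hypotheses and $\area(M_k)\to\infty$. By (C) and Lemma \ref{lem:delta}, along a subsequence $|A|$ is locally uniformly bounded outside a finite set $\Delta$. If $\pi_1(N)$ is finite, replace $N$ by its universal cover, $\Delta$ by its preimage, and $M_k$ by a component of its preimage. The curvature bounds persist and the areas do not decrease. So in either case we may assume that $M_k$ separates $N$.

For small $\eps$ and $p\in\Delta$, (M) gives $\area(M_k\cap B_\eps(p))\le\frac12\area(M_k\cap B_{2\eps}(p))$. Hence the area outside the $\eps$-neighbourhood of $\Delta$ also tends to infinity. After passing to a subsequence, there is $q\notin\Delta$ such that the area of $M_k$ in every neighbourhood of $q$ tends to infinity.

Near $q$ the $M_k$ are embedded with bounded curvature, so nearby sheets are almost parallel. Along a further subsequence, there is therefore a cylinder centred at $q$ such that each point of $M_k$ in a fixed small ball about $q$ lies on a graph over $D$ contained in $M_k$, with uniform $C^2$ bounds. Each graph has bounded area, so the number of them meeting any given neighbourhood of $q$ tends to infinity. We can thus choose three consecutive points of $M_k$ on the axis of the cylinder which tend to $q$. As $M_k$ is connected and separates, the graphs through these points have alternating signs. They subconverge to ordered $H$-graphs through $q$, with one of sign $+$ below one of sign $-$. This contradicts Lemma \ref{lem:max} and proves the area bound.

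Now \eqref{eq:area} holds for $M$. Apply (D) with $m=I+1$ and $\omega(F)=\int_{M\cap F}|A|^2$. Let $f_i$ equal $1$ on $F_i$, vanish outside $2F_i$, and be linear in $\dist(\cdot,x_i)$ on the regions in between. By \eqref{eq:area}, $\int_M|\nabla f_i|^2\le8C_0$. The $f_i$ are $Q$-orthogonal, so as in \eqref{eq:index} some $i$ has $Q(f_i)\ge0$. For this $i$,
\[
\frac{c(N)}{I+1}\int_M|A|^2\le\int_M|A|^2f_i^2\le8C_0+\sup_N|\Ric_N|\,\area(M).
\]
By the Gauss equation, the curvature of $M$ is at least $-C(N)-\frac12|A|^2$. The Gauss--Bonnet theorem now bounds the genus.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} N.~S. Aiex, S.~McCurdy and P.~Minter, \emph{Quantitative estimates on the topology and singular set of prescribed mean curvature hypersurfaces}, arXiv:2602.19804.

\bibitem{Allard} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

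\bibitem{BCW} C.~Bellettini, O.~Chodosh and N.~Wickramasekera, \emph{Curvature estimates and sheeting theorems for weakly stable CMC hypersurfaces}, Adv. Math. 352 (2019), 133--157.

\bibitem{BST} T.~Bourni, B.~Sharp and G.~Tinaglia, \emph{CMC hypersurfaces with bounded Morse index}, arXiv:2102.02651.

\bibitem{GNY} A.~Grigor'yan, Y.~Netrusov and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry IX, International Press, 2004, 147--217.

\bibitem{RST} H.~Rosenberg, R.~Souam and E.~Toubiana, \emph{General curvature estimates for stable $H$-surfaces in 3-manifolds and applications}, J. Differential Geom. 84 (2010), 623--648.

\bibitem{Sat} A.~B. Saturnino, \emph{On the genus and area of constant mean curvature surfaces with bounded index}, arXiv:2010.06043.

\bibitem{SS} R.~Schoen and L.~Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981), 741--797.

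\bibitem{Sharp} B.~Sharp, \emph{Compactness of minimal hypersurfaces with bounded index}, J. Differential Geom. 106 (2017), 317--339.

\bibitem{Simon} L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

\bibitem{Simons} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

\bibitem{Song} A.~Song, \emph{Morse index, Betti numbers and singular set of bounded area minimal hypersurfaces}, arXiv:1911.09166.

\bibitem{Sun} A.~Sun, \emph{Compactness of constant mean curvature surfaces in three manifold with positive Ricci curvature}, arXiv:1804.09328.

\bibitem{Zhou} X.~Zhou, \emph{On the multiplicity one conjecture in min-max theory}, Ann. of Math. 192 (2020), 767--820; arXiv:1901.01173.

\bibitem{ZZ} X.~Zhou and J.~J. Zhu, \emph{Min-max theory for constant mean curvature hypersurfaces}, Invent. Math. 218 (2019), 441--490.

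\end{thebibliography}

\end{document}
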